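\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\def\d{\mathrm{d}}
\def\p{\partial}
\def\cP{\mathcal{P}}
\def\Z{\mathcal{Z}}
\def\cD{\mathcal{D}}
\def\zr{\zeta_{\rm R}}
\def\ns{n_{_{\rm S}}}

\begin{document}

\title{\textbf{Primordial Power Spectra: Exact solution,\\ Sum rule and All-order slow-roll expansion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The power spectra of single field inflation are known in closed form for special backgrounds, such as those with a constant Hankel index $\nu$. For general backgrounds they are computed perturbatively, and the slow-roll expansion has recently been carried to arbitrary finite order. We obtain the spectra without any expansion. A ladder of duality transformations raises $\nu$ by one at each step, and $\ln\cP(k)$ is an explicit \emph{linear} transform of the limit of this ladder. The result holds for every smooth, transient departure from a constant positive index, however large, including ultra slow-roll phases. It leads to an exact sum rule, which equates the time integral of the squared departure to a quadratic functional of $\ln\cP(k)$.

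\medskip

The same construction gives the slow-roll series to all orders in closed form, around any $\nu>0$, with a proof that it is asymptotic to the true spectrum. Around de Sitter space, every coefficient is a rational polynomial in $C=\gamma_{\rm E}+\ln2-2$ and multiple zeta values. Through sixth order, the complete correction to the Hankel formula consists of ten terms, which we display.
\end{abstract}

\section*{Units, Notation and Convention}
\begin{itemize}
\item Natural units $\hbar=c=1$, reduced Planck mass $m_p$, and Hubble flow parameters $\epsilon_1=-\d\ln H/\d N$, $\epsilon_{i+1}=\d\ln|\epsilon_i|/\d N$.
\item Conformal time $\tau\in(-\infty,0)$, $x=-\tau$ and $t=-\ln x$. An overdot, or $\p$, denotes $\d/\d t$. Cosmic time is not used.
\item An operator $W(\p)$ multiplies $e^{st}$ by $W(s)$. On polynomials it acts through its Taylor series.
\item $\hat h(\omega)=\int\d t\,e^{-i\omega t}h(t)$ and $\|h\|^2=\int\d t\,h^2$. Integrals without limits run over the real line.
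\item $\psi=\Gamma'/\Gamma$ is the digamma function and $\zr$ is the Riemann zeta function.
\end{itemize}

\section{Introduction}

The central result of the lecture notes \cite{Mishra} is the pair of leading order spectra
\begin{equation}
\cP_\zeta=\frac{H^2}{8\pi^2m_p^2\,\epsilon_1}\,,\qquad \cP_T=\frac{2H^2}{\pi^2m_p^2}\,,
\label{LO}
\end{equation}
together with the extension to a constant Hankel index, which goes back to Ref.~\cite{SL}. Corrections to Eq.~\eqref{LO} were obtained at second order in Ref.~\cite{SG} and at third order in Refs.~\cite{CGS,AR,BG}. The strongest result of this kind is due to Giar\`e \cite{Giare}. He represents the coefficients at any finite order as multiple integrals of de Sitter Green functions, and carries the calculation through tenth order with a symbolic code. The general slow-roll approximation \cite{Stewart,CGS} allows rapid time dependence, but expands in its amplitude. Outside perturbation theory, the spectrum is known to be determined by a Jost function \cite{HHJ,BVS,MH}, which is found by solving the mode equation separately for each $k$.

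In this paper we go beyond these results in three ways.
\begin{enumerate}
\item We express the spectrum exactly, with no small parameter, through a sequence of $k$-independent quadratures of the background, Eq.~\eqref{exact}. Truncating the sequence gives an explicit error bound on the smoothed spectrum, Eq.~\eqref{finite}.
\item We prove an exact sum rule relating the spectrum to the background, Eq.~\eqref{sumrule}.
\item We give all slow-roll coefficients in closed form, around an arbitrary constant index, Eqs.~\eqref{chen} and \eqref{allorders}. This identifies the constants that can occur at any order.
\end{enumerate}

Several ingredients are borrowed. One step of our ladder combines the duality of Wands \cite{Wands} with the duality $z\to1/z$ of Ref.~\cite{BGV}. Its iteration is a variant of the dressing chain of Darboux transformations \cite{VS}. The sum rule belongs to the family of strong Szeg\H{o} theorems \cite{Simon}: for index $1/2$ it is a form of the known continuous version of that theorem, and its quadratic form also appears in the asymptotics of Bessel operator determinants \cite{BE}. To our knowledge, the solution of the inflationary mode equation by the limit of the ladder, the sum rule for inflationary spectra and the closed form of the coefficients are new.

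\medskip

After a brief review in Sec.~\ref{s:review}, we construct the ladder in Sec.~\ref{s:ladder}. Sec.~\ref{s:exact} contains the exact spectrum and the sum rule, while Sec.~\ref{s:SR} treats the slow-roll expansion. We discuss the scope of the results in Sec.~\ref{s:disc}. Apps.~\ref{a:volterra}--\ref{a:sum} supply the estimates, and App.~\ref{a:six} the sixth order algebra.

\section{Inflationary power spectra: a brief review}
\label{s:review}

The curvature perturbation obeys $(z^2\zeta_k')'+k^2z^2\zeta_k=0$, where a prime denotes $\d/\d\tau$ and $z=am_p\sqrt{2\epsilon_1}$. Each tensor polarisation obeys the same equation with $z=am_p/2$. We therefore study one spectrum $\cP$ for a general $z>0$, so that $\cP_\zeta=\cP$ and $\cP_T=2\cP$ for the respective choices of $z$. We define
\begin{equation}
\Lambda=\ln\frac{z}{\sqrt x}\,,\qquad \nu(t)=\dot\Lambda\,,\qquad \kappa=-ik\,.
\end{equation}
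The mode equation and the Bunch--Davies condition, with the factor $1/\sqrt{2k}$ removed, become
\begin{equation}
\ddot\zeta+2\nu\dot\zeta=\kappa^2x^2\zeta\,,\qquad z\zeta\simeq e^{-\kappa x}\quad(t\to-\infty)\,.
\label{mode}
\end{equation}
These make sense for all $\kappa\ne0$ with ${\rm Re}\,\kappa\ge0$. The frozen amplitude $F(\kappa)=\zeta(t\to\infty)$ gives $\cP=k^2|F(-ik)|^2/4\pi^2$.

For $\Lambda=\nu_0t$ with constant $\nu_0>0$, the solution is $z\zeta=\sqrt{2\kappa x/\pi}\,K_{\nu_0}(\kappa x)$. We call its frozen amplitude $F_0$. Its spectrum is the Hankel formula
\begin{equation}
\cP_0(k)=\frac{k^3}{8\pi^3}\,\Gamma(\nu_0)^2\left(\frac2k\right)^{2\nu_0}.
\end{equation}
We measure the departure from this reference solution by
\begin{equation}
\lambda=\Lambda-\nu_0t\,,\qquad b=\dot\lambda=\nu-\nu_0\,,\qquad L(\ln\kappa)=\ln\frac{F}{F_0}\,,\qquad f(\ln k)=\ln\frac{\cP}{\cP_0}\,,
\end{equation}
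so that $f(y)=2\,{\rm Re}\,L(y-i\pi/2)$. The de Sitter value is $\nu_0=3/2$, for which $\lambda=\ln(-\tau z)$.

The translation to Hubble flow parameters is algebraic. The quantity $X=-\tau aH$ satisfies $X=1+\epsilon_1X+\d X/\d N$, which is solved by iteration, and
\begin{equation}
\p=X\frac{\d}{\d N}\,,\qquad \nu_{\rm scalar}=\frac12+X\Big(1+\frac{\epsilon_2}{2}\Big)\,,\qquad \nu_{\rm tensor}=\frac12+X\,.
\label{dict}
\end{equation}

We consider two classes of smooth backgrounds.
\begin{itemize}
\item \textbf{Transient backgrounds:} $b$ and all its derivatives decay exponentially as $t\to\pm\infty$. The size of $b$ is unrestricted, and $\nu$ may be negative for a while, as in ultra slow-roll (USR) inflation.
\item \textbf{Slow-roll backgrounds:} $b(t)=\varepsilon V(\varepsilon t)$, where $V$ and all its derivatives are bounded and $\varepsilon$ is small. This is the usual counting $\p^jb=O(\varepsilon^{j+1})$.
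\end{itemize}

\section{A ladder of dual backgrounds}
\label{s:ladder}

Given a background, we define a positive function $\mu$ by
\begin{equation}
\frac1{2\mu(t)}=\int_t^\infty\d t'\,e^{2\Lambda(t)-2\Lambda(t')}\quad\Rightarrow\quad \nu=\mu-\frac{\dot\mu}{2\mu}\,.
\label{mu}
\end{equation}
Let $\zeta$ solve Eq.~\eqref{mode}, and set $\zeta_1=\kappa^{-1}(\zeta+\dot\zeta/2\mu)$. Eq.~\eqref{mu} gives $\dot\zeta_1=\kappa x^2\zeta/2\mu$. Differentiating once more, we obtain
\begin{equation}
\ddot\zeta_1+2\Big(1+\mu+\frac{\dot\mu}{2\mu}\Big)\dot\zeta_1=\kappa^2x^2\zeta_1\,.
\end{equation}
This is the mode equation of the background $\Lambda_1=\Lambda+t+\ln2\mu$, for which $z_1=2\mu z/x$. At early times $\dot\zeta\simeq\kappa x\zeta$, so $z_1\zeta_1\simeq e^{-\kappa x}$ and $\zeta_1$ is again the Bunch--Davies solution. At late times $\dot\zeta\to0$, so its frozen amplitude is $F/\kappa$.

The same step takes the reference background from index $\nu_0$ to $\nu_0+1$ and divides its amplitude by $\kappa$. \emph{Hence $L$ and $f$ are unchanged.} We now iterate, starting from $\lambda_0=\lambda$. With $\sigma_n=\nu_0+n$ and $\mu_n=\sigma_ne^{\ell_n}$, the ladder reads
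\begin{equation}
\boxed{\ \lambda_{n+1}=\lambda_n+\ell_n\,,\qquad e^{-\ell_n(t)}=2\sigma_n\int_0^\infty\d u\;e^{-2\sigma_nu-2\lambda_n(t+u)+2\lambda_n(t)}\ }\,.
\label{ladder}
\end{equation}
In terms of $b_n=\dot\lambda_n$, Eq.~\eqref{mu} becomes
\begin{equation}
\sigma_n\big(e^{\ell_n}-1\big)-\tfrac12\dot\ell_n=b_n\,.
\label{ric}
\end{equation}
Eq.~\eqref{ladder} shows that each step preserves both classes of backgrounds. In the slow-roll case, the new $V$ also depends smoothly on $\varepsilon$.

By Eq.~\eqref{ric}, the difference $b_{n+1}^2-b_n^2=\dot\ell_n(2b_n+\dot\ell_n)=2\sigma_n\,\p(e^{\ell_n}-\ell_n)$ is a total derivative. For transient backgrounds this gives the conservation law
\begin{equation}
\|b_n\|=\|b\|\qquad\text{for all }n\,.
\label{cons}
\end{equation}
For large $\sigma_n$ we have $\ell_n\simeq\dot\lambda_n/\sigma_n$, which is a small time translation. We remove it by defining
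\begin{equation}
\beta_n(t)=\lambda_n(t-S_n)\,,\qquad S_n=\sum_{j<n}\frac1{\sigma_j}=\psi(\sigma_n)-\psi(\nu_0)\,.
\label{beta}
\end{equation}

\section{The exact power spectrum}
\label{s:exact}

Along the ladder the index grows while $\|b_n\|$ stays fixed. We now show that this makes the problem linear in the limit.

\subsection{Linearization at large index}

Consider a background $\nu=\sigma+b$ with reference index $\sigma>0$, and take $\kappa$ real and positive. The ratio $R=\dot\zeta/\zeta$ satisfies
\begin{equation}
\dot R=\kappa^2x^2-2\nu R-R^2\,.
\label{R}
\end{equation}
It is positive at early times and cannot cross zero. For $b=0$ it equals $R_0=\kappa xK_{\sigma-1}(\kappa x)/K_\sigma(\kappa x)$.

Set $B=R_0+\sigma$ and $A=\sqrt{\sigma^2+\kappa^2x^2}$, so that $\dot B=A^2-B^2$. At early times $B-A\to1/2$. At a first point of contact we would have $\dot B-\dot A=-\dot A>0$, which is impossible. Hence
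\begin{equation}
B>A>\sigma\,,\qquad\dot R_0<0\,.
\label{BA}
\end{equation}
The difference $\rho=R-R_0$ obeys
\begin{equation}
\dot\rho+2B\rho=-2bR_0-2b\rho-\rho^2\,.
\label{rho}
\end{equation}
It approaches $-b$ at early times and vanishes at late times. The Bunch--Davies condition gives $L=\lim_{T\to-\infty}\big[\int_T^\infty\rho\,\d t-\lambda(T)\big]$.

To evaluate this integral, we introduce
\begin{equation}
g(t)=\int_t^\infty\d t'\,e^{-2\int_t^{t'}B}=I_\sigma(\kappa x)K_\sigma(\kappa x)\,,\qquad \dot g=2Bg-1\,,\qquad 0<g<\frac1{2\sigma}\,.
\end{equation}
Eq.~\eqref{rho} implies $\p(g\rho)=-\rho-\Omega b-g(2b\rho+\rho^2)$, where $\Omega=2gR_0$ goes from $1$ at early times to $0$ at late times. The product $g\rho$ vanishes at both ends. Integrating the term $\Omega b$ by parts, we find the exact identity
\begin{equation}
L=\int\d t\,\dot\Omega\,\lambda-\mathcal E\,,\qquad \mathcal E=\int\d t\;g\,\big[(\rho+b)^2-b^2\big]\,.
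\label{identity}
\end{equation}
The first term is a convolution, which we write as $-[M_\sigma(\p)\lambda](\ln\kappa)$. The tabulated integral 6.576.5 of Ref.~\cite{GR}, together with Gauss's sum, gives
\begin{equation}
M_\sigma(s)=2s\int_0^\infty\frac{\d u}{u^{s}}\,I_\sigma(u)K_{\sigma-1}(u)
=\frac{\Gamma(1-\frac s2)\,\Gamma(\frac12+\frac s2)}{\sqrt\pi}\;\frac{\Gamma(\sigma-\frac s2)}{\Gamma(\sigma+\frac s2)}\,.
\label{M}
\end{equation}
The integral converges for small ${\rm Re}\,s>0$, and the result extends analytically to the imaginary axis.

For a transient background we can bound $\mathcal E$ without assuming that $b$ is small. The function $\mathcal H=\rho-R_0\ln(R/R_0)$ is non-negative and vanishes at early times. Eqs.~\eqref{R} and \eqref{BA} give
\[
\dot{\mathcal H}=\frac{\dot R_0}{R_0}\,\mathcal H-\rho\Big(2b+\rho+\frac{\kappa^2x^2\rho}{RR_0}\Big)\le-2b\rho-\rho^2\,.
\]
Integrating, we obtain $\|\rho+b\|\le\|b\|$. Thus $\mathcal E$ is the difference of two numbers in $[0,\|b\|^2/2\sigma]$, and
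\begin{equation}
|\mathcal E|\le\frac{\|b\|^2}{2\sigma}\,.
\label{Ebound}
\end{equation}

\subsection{The limit of the ladder}

For a transient background, $L$ is analytic and bounded in the strip $|{\rm Im}\ln\kappa|<\pi/2$, and continuous up to its boundary (App.~\ref{a:volterra}). The Poisson formula for the strip therefore gives
\begin{equation}
2L(y)=\int\frac{\d y'}{\pi}\,\frac{f(y')}{\cosh(y-y')}\,,\qquad\text{that is,}\qquad 2L=\frac{1}{\cos(\pi\p/2)}\,f\,.
\label{poisson}
\end{equation}
We apply Eqs.~\eqref{identity} and \eqref{Ebound} at step $n$ of the ladder and use Eq.~\eqref{cons}. For every $n\ge0$ and $\kappa>0$, we obtain
\begin{equation}
\boxed{\ \left|\,\frac2\pi\int_0^\infty\frac{\kappa\,\d k}{\kappa^2+k^2}\,\ln\frac{\cP(k)}{\cP_0(k)}+2\big[M_{\sigma_n}(\p)\lambda_n\big](\ln\kappa)\right|\le\frac{\|b\|^2}{\nu_0+n}\ }\,.
\label{finite}
\end{equation}

Now let $n\to\infty$. We have $M_{\sigma_n}(\p)\lambda_n=M_{\sigma_n}(\p)e^{S_n\p}\beta_n$. Stirling's formula and the reflection formula show that
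\begin{equation}
M_{\sigma_n}(s)\,e^{sS_n}\longrightarrow M_\infty(s)=\frac{W(s)\,e^{-s[\ln2+\psi(\nu_0)]}}{\cos(\pi s/2)}\,,
\label{Minf}
\end{equation}
where
\begin{equation}
W(s)=2^s\sqrt\pi\,\frac{\Gamma(1-\frac s2)}{\Gamma(\frac12-\frac s2)}\,,\qquad |W(i\omega)|^2=\frac{\pi\omega}2\coth\frac{\pi\omega}2\,.
\label{W}
\end{equation}
On the imaginary axis, the multipliers in Eq.~\eqref{Minf} have modulus $(\pi\omega/\sinh\pi\omega)^{1/2}\le1$.

By Eq.~\eqref{cons}, the sequence $\dot\beta_n$ is bounded in the norm $\|\cdot\|$. We test Eq.~\eqref{finite} against the derivative of a smooth, rapidly decaying function of $\ln\kappa$. It follows that every weak limit point $\dot\beta_\infty$ satisfies $M_\infty(\p)\dot\beta_\infty=-\dot L$. Since $M_\infty(i\omega)$ never vanishes, the limit point is unique and the whole sequence converges weakly. Using Eq.~\eqref{poisson} and $\ns-1=\d\ln\cP/\d\ln k$, we arrive at our main result,
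\begin{equation}
\boxed{\ \ns(k)-1=3-2\nu_0-2\big[W(\p)\,\dot\beta_\infty\big](t_k)\,,\qquad t_k=\ln\frac k2-\psi(\nu_0)\ }\,.
\label{exact}
\end{equation}
The amplitude is fixed by $\cP/\cP_0\to e^{-2\lambda(-\infty)}$ as $k\to0$ (App.~\ref{a:volterra}). Eq.~\eqref{exact} holds for every transient background. All the non-linearity resides in the ladder \eqref{ladder}, which does not involve $k$.

\subsection{An exact sum rule}

Weak convergence and Eq.~\eqref{cons} give $\|\dot\beta_\infty\|\le\|b\|$. In App.~\ref{a:sum} we prove that equality holds, so the ladder in fact converges in norm. By Eqs.~\eqref{W} and \eqref{exact}, the equality reads
\begin{equation}
\|b\|^2=\frac1{4\pi^2}\int\d\omega\;\frac{\tanh(\pi\omega/2)}{\omega}\,\Big|\widehat{\p f}(\omega)\Big|^2\,.
\label{sumF}
\end{equation}
We return to $k$ space by using $\int\d u\,(1-\cos\omega u)\cosh u/\sinh^2u=\pi\omega\tanh(\pi\omega/2)$, which yields
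\begin{equation}
\boxed{\ \int\d t\,(\nu-\nu_0)^2=\frac1{2\pi^2}\int_0^\infty\!\d k\int_0^\infty\!\d q\;\frac{k^2+q^2}{(k^2-q^2)^2}\,\ln^2\!\left[\frac{\cP(k)\,q^{3-2\nu_0}}{\cP(q)\,k^{3-2\nu_0}}\right]\ }\,.
\label{sumrule}
\end{equation}
For $\nu_0=3/2$ the argument of the logarithm is simply $\cP(k)/\cP(q)$. The integrated squared departure from de Sitter evolution can thus be read off from the spectrum, without reconstructing the background. In particular, a transient background gives a pure power law only if $\nu$ is constant.

The following rough estimate illustrates Eq.~\eqref{sumrule} far from slow roll; it is not part of the proof. A USR phase of duration $T\gg1$ with sharp transitions has $b\simeq-3$, so the left side is about $9T$. The spectrum grows by $e^{6T}$ with slope $k^4$ \cite{BCP}, over a range $3T/2$ in $\ln k$. For slowly varying $f$, the right side of Eq.~\eqref{sumF} reduces to $\frac14\int\dot f^2$, so this growth contributes $6T$. The spectrum also has a dip of relative depth $\delta^2\sim e^{-3T}$ \cite{dip}, near which $f\simeq\ln[(y-y_{\rm dip})^2+\delta^2]$. The dip contributes $2\ln(1/\delta)=3T$, which is the missing third.

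\section{Slow-roll expansion to all orders}
\label{s:SR}

\subsection{Closed form of the series}

We now turn to slow-roll backgrounds. We assign weight $j+1$ to $\p^jb$, so that the weight of a monomial is its slow-roll order. By Eq.~\eqref{beta}, one step of the ladder is $\beta_{n+1}=\mathcal T_{\sigma_n}\beta_n$, where
\begin{equation}
\mathcal T_\sigma\lambda=e^{-\p/\sigma}(\lambda+\ell)\,,\qquad
\ell=\frac b\sigma+\frac{\dot b-b^2}{2\sigma^2}+\frac{3\ddot b-12b\dot b+4b^3}{12\sigma^3}+\dots
\end{equation}
Here $\ell$ is obtained by iterating $\ell=\ln[1+(b+\dot\ell/2)/\sigma]$, which is Eq.~\eqref{ric}. The terms of order $1/\sigma$ cancel in $\mathcal T_\sigma\lambda$. Hence, for any polynomial $G$ in $\lambda$ and its derivatives, we can write
\begin{equation}
G[\mathcal T_\sigma\lambda]=G[\lambda]+\sum_{p\ge2}\sigma^{-p}\,(Q_pG)[\lambda]\,.
\label{Q}
\end{equation}
The linear operator $Q_p$ has rational coefficients, does not depend on $\sigma$, and raises the weight by $p$. For example, $Q_2\lambda=-b^2/2$ and $Q_3\lambda=b^3/3+\ddot b/12$.

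Applying Eq.~\eqref{Q} successively for $\sigma_{n-1},\dots,\sigma_0$ expresses $\beta_n$ through ordered sums. They converge as $n\to\infty$ because every $p$ is at least $2$. Weight by weight, the limit is
\begin{equation}
\boxed{\ \beta_\infty=\lambda+\sum_{r\ge1}\ \sum_{p_1,\dots,p_r\ge2}\Z_{p_1\dots p_r}(\nu_0)\;Q_{p_1}\cdots Q_{p_r}\lambda\ }\,,
\label{chen}
\end{equation}
where the coefficients are the Hurwitz multiple zeta values
\begin{equation}
\Z_{p_1\dots p_r}(\nu)=\sum_{0\le j_1<\dots<j_r}\frac1{(\nu+j_1)^{p_1}\cdots(\nu+j_r)^{p_r}}\,.
\end{equation}

App.~\ref{a:volterra} shows that $L$ has a Taylor expansion in $\varepsilon$ with a bounded remainder. We may compute its coefficients from Eq.~\eqref{identity} at any step $n$. The Taylor coefficients of $\beta_n$ are polynomials in $t$, and they converge as $n\to\infty$. Those of $\mathcal E$ are then $O(1/n)$, by App.~\ref{a:order}. Hence $L=-M_\infty(\p)\beta_\infty$ at each order in $\varepsilon$.

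Each coefficient of $L$ is therefore a polynomial in $\ln\kappa$ for real $\kappa$. Being analytic, it is the same polynomial at $\ln\kappa=\ln k-i\pi/2$. Thus $f=2\cos(\pi\p/2)L$, and we obtain
\begin{equation}
\boxed{\ \ln\frac{\cP(k)}{\cP_0(k)}=-2\,\big[W(\p)\,\beta_\infty\big]_{{\rm weight}\,\le\,N}(t_k)+O(\varepsilon^{N+1})\ }\,,
\label{allorders}
\end{equation}
where Eq.~\eqref{W} is expanded as
\begin{equation}
W(s)=\exp\Big[-\sum_{j\ge2}\big(1-2^{1-j}\big)\,\zr(j)\,\frac{s^j}j\Big]\,.
\label{Wseries}
\end{equation}
Eq.~\eqref{allorders} holds for every $N$ and every $\nu_0>0$. The remainder is uniform in $k$. Its constant depends only on $N$, $\nu_0$ and the bounds on $V,\dots,V^{(N+2)}$.

\subsection{The constants in the expansion around de Sitter space}

For $\nu_0=3/2$ we have $t_k=\ln k+C$. Referring all quantities to the customary time $-k\tau=1$ therefore amounts to applying $e^{C\p}$.

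The number $2^{-(p_1+\dots+p_r)}\Z_{p_1\dots p_r}(1/2)$ is a nested sum over odd integers, known as a multiple $t$-value \cite{Hoffman}. In general such sums involve $\ln2$ and alternating series. However, Murakami proved that a multiple $t$-value whose entries are all at least $2$ is a rational linear combination of ordinary multiple zeta values $\Z_{q_1\dots q_m}(1)$ of the same weight $\sum q_i=\sum p_i$ \cite[Theorem 8]{Murakami}; see also Ref.~\cite{Charlton}. Only such entries occur in Eq.~\eqref{chen}. Separating the terms with $j_1=0$ gives
\begin{equation}
\Z_{p_1\dots p_r}(3/2)=\Z_{p_1\dots p_r}(1/2)-2^{p_1}\Z_{p_2\dots p_r}(3/2)\,,
\label{shift}
\end{equation}
where the symbol with no indices equals $1$. Products of multiple zeta values are again combinations of such values, and Eq.~\eqref{dict} introduces only rational numbers. Induction on $r$ then proves the following statement.

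\begin{center}
\fbox{\parbox{0.92\textwidth}{At order $N$ in the Hubble flow parameters, evaluated at $-k\tau=1$, every coefficient of the relative correction to Eq.~\eqref{LO} is a rational linear combination of terms $C^j\times$(multiple zeta value of weight at most $N-j$), with $1$ counted as weight zero.}}
\end{center}
In particular, $\gamma_{\rm E}$ and $\ln2$ are needed only in the combination $C$, and alternating sums such as ${\rm Li}_4(1/2)$ are never needed.

\subsection{The spectrum through sixth order}

The series is shortest if $\nu_0$ is chosen equal to the value of $\nu$ at the time of evaluation. By Eq.~\eqref{exact}, this time is defined by
\begin{equation}
-k\tau=2\,e^{\psi(\nu(\tau))}\,.
\label{time}
\end{equation}
With all quantities evaluated there, App.~\ref{a:six} gives
\begin{equation}
\boxed{\ \cP(k)=\frac{k^2\,\Gamma(\nu)^2\,e^{(1-2\nu)\psi(\nu)}}{4\pi^3z^2}\,\exp\big[\Sigma_2+\dots+\Sigma_6+O(\varepsilon^7)\big]\ }\,,
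\label{six}
\end{equation}
where the prefactor is exact for constant $\nu$, and
\begin{align*}
\Sigma_2&=\frac{\pi^2}{12}\,\dot\nu\,,\qquad\quad \Sigma_3=\frac Y6\,\ddot\nu\,,\qquad\quad
\Sigma_4=\frac{\pi^4}{320}\,\nu^{(3)}+\Big(\frac{\Z_4}4-\frac{\pi^2\Z_2}{12}\Big)\dot\nu^2\,,\\
\Sigma_5&=\Big(\frac{3\zr(5)}8-\frac{\Z_5}{40}-\frac{\pi^2Y}{144}\Big)\nu^{(4)}+\frac{\xi_{23}-3\zr(3)\Z_2}2\,\dot\nu\ddot\nu\,,\\
\Sigma_6&=\Big(\frac{79\pi^6}{483840}-\frac{Y^2}{144}\Big)\nu^{(5)}+\Big(\frac{\Z_6}4-\frac{\pi^2\Z_4}{16}-\frac{\pi^4\Z_2}{80}\Big)\dot\nu\,\nu^{(3)}\\
&\quad+\Big(\frac{3\Z_6}{16}-\frac{\pi^2\Z_4}{24}-\frac{3\pi^4\Z_2}{320}\Big)\ddot\nu^2
+\Big(\frac{\pi^2\Z_2^2}{12}+\zr(3)\Z_3-\frac{\Z_3^2}6-\frac{\xi_{24}}2\Big)\dot\nu^3\,.
\end{align*}
Here $Y=3\zr(3)-\Z_3$ and $\xi_{pq}=\Z_{pq}+\frac12\Z_{p+q}$, and all $\Z$'s have argument $\nu$. At $\nu=3/2$ we have $\Z_p=(2^p-1)\zr(p)-2^p$. The tables of Ref.~\cite{Hoffman} and Eq.~\eqref{shift} give
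\[
\xi_{23}(\tfrac32)=\Big(\frac{3\pi^2}2-28\Big)\zr(3)+16\,,\qquad \xi_{24}(\tfrac32)=\frac{\pi^6}{42}+7\zr(3)^2-\frac{2\pi^4}3+32\,.
\]

\subsection{Comparison with known results}

For $\nu_0=3/2$ and $N=3$, Eq.~\eqref{allorders} referred to $-k\tau=1$ becomes
\begin{align*}
-\tfrac12\ln(4\pi^2\cP)&=\lambda+Cb+\Big(\frac{C^2}2-\frac{\pi^2}{24}\Big)\dot b-\Z_2\Big(\frac{b^2}2+Cb\dot b\Big)+\frac{\Z_3}3b^3\\
&\quad+\Big(\frac{C^3}6-\frac{\pi^2C}{24}+\frac{\zr(3)-2}3\Big)\ddot b\,.
\end{align*}
For tensors, $\lambda=\ln(m_pX/2H)$ and $b=X-1=\epsilon_1+\epsilon_1^2+\epsilon_1\epsilon_2+\epsilon_1^3+3\epsilon_1^2\epsilon_2+\epsilon_1\epsilon_2(\epsilon_2+\epsilon_3)$. This leads to
\begin{align*}
\ln\frac{\pi^2m_p^2\cP_T}{2H^2}&=-2(1+C)\epsilon_1+\Big(\frac{\pi^2}2-5-2C\Big)\epsilon_1^2+\Big(\frac{\pi^2}{12}-2-2C-C^2\Big)\epsilon_1\epsilon_2\\
&\quad+\Big(\pi^2-2C-\frac{10+14\zr(3)}3\Big)\epsilon_1^3+\Big(\frac{5\pi^2}4-12+(\pi^2-14)C-3C^2\Big)\epsilon_1^2\epsilon_2\\
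&\quad-\frac{4C^3+12C^2+(24-\pi^2)C+8-\pi^2+8\zr(3)}{12}\,\epsilon_1\epsilon_2(\epsilon_2+\epsilon_3)\,.
\end{align*}
Its exponential agrees term by term with Eq.~(39) of Ref.~\cite{AR}.

A test beyond third order is available at $\nu_0=1/2$, where the reference modes are plane waves. There the first order Bogoliubov coefficient is $\int\d t\,b\,e^{2ikx}$, and the part of $f$ quadratic in $b$ is twice the square of its imaginary part,
\[
2\Big[\int\d t\;b\,\sin2kx\Big]^2=\frac\pi2\left[\frac{\Gamma(\frac12-\frac\p2)}{\Gamma(1+\frac\p2)}\,b\right]^2_{t=\ln k}=\frac{\pi^2}2\Big[b+\frac{\pi^2}{24}\ddot b+\dots\Big]^2_{t=t_k}.
\]
At $\nu=1/2$, the coefficients of $\dot\nu^2$, $\dot\nu\ddot\nu$ and $\dot\nu\nu^{(3)}$ in Eq.~\eqref{six} must therefore vanish, and that of $\ddot\nu^2$ must equal $\pi^6/1152$. All four conditions hold, since at that point $\Z_2=\pi^2/2$, $\Z_4=\pi^4/6$, $\Z_6=\pi^6/15$ and $\xi_{23}=\frac32\pi^2\zr(3)$.

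\section{Discussions}
\label{s:disc}

We conclude with some remarks on the scope of these results.
\begin{itemize}
\item \emph{Assumptions}: `Exact' refers to linear perturbation theory with Bunch--Davies initial conditions and $z>0$. Eqs.~\eqref{exact} and \eqref{sumrule} require the same positive index at early and late times. Unequal asymptotic indices are not treated here.
\item \emph{Status of the series}: Eq.~\eqref{allorders} is an asymptotic expansion, and we do not claim that it converges. We have not compared Eq.~\eqref{six} with the computer-generated expressions of Ref.~\cite{Giare}.
\item \emph{Non-canonical models}: A quadratic Lagrangian $z^2[\zeta'^2-c_s^2(\nabla\zeta)^2]/2$ takes the canonical form under $\d\tau\to c_s\,\d\tau$ and $z\to z\sqrt{c_s}$. The results apply whenever the transformed background belongs to one of our two classes.
\end{itemize}

\section*{Appendices}
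\appendix

\section{Regularity of the frozen amplitude}
\label{a:volterra}

In both classes, $\nu$ and $\dot\nu$ are bounded, and $\int_t^{t'}\nu\ge\nu_-(t'-t)-K$ for all $t'>t$, with constants $K$ and $\nu_->0$. For $t\le0$ we write $z\zeta=e^{-\kappa x}j(x)$. Eq.~\eqref{mode} is then equivalent to
\begin{equation}
j(x)=1+\int_x^\infty\frac{\d x'}{x'^2}\,\frac{1-e^{-2\kappa(x'-x)}}{2\kappa}\,\Big(\nu^2+\dot\nu-\frac14\Big)\,j(x')\,.
\label{V1}
\end{equation}
For $t\ge0$ we define $u$ and $w$ by
\begin{equation}
u(t)=\int_t^\infty\d t'\,e^{-2\int_t^{t'}\nu}\,w(t')\,,\qquad w(t)=1+\kappa^2\int_t^\infty\d t'\,e^{-2t'}u(t')\,.
\label{V2}
\end{equation}
By Eq.~\eqref{mode}, the combination $w\zeta+u\dot\zeta$ is constant. Gronwall's inequality shows that $\zeta$ stays bounded and $\dot\zeta$ decays exponentially at late times. The constant is therefore $F$, and we may evaluate it at $t=0$.

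The $n$-th iterates of Eqs.~\eqref{V1} and \eqref{V2} are ordered integrals bounded by $({\rm const})^n/n!$, uniformly on compact sets of $\kappa\ne0$ with ${\rm Re}\,\kappa\ge0$. Hence $F$ is analytic for ${\rm Re}\,\kappa>0$ and continuous up to the imaginary axis.

Now vary $\nu$ at fixed $\lambda(0)$, and measure a variation $h$ by $|h|_\delta=\sup_te^{-\delta|t|}(|h|+|\dot h|)$. Each variation inserts a factor $h$, $\dot h$ or $\int h$ into the iterates. If $p\delta<\min(1,\nu_-)$, the growth of $p$ such factors is absorbed by the weights $\d x'/x'^2$, $e^{-2t'}$ and $e^{-2\nu_-(t'-t)}$. Thus the $p$-th derivative of $F$ is bounded by a constant times $|h_1|_\delta\cdots|h_p|_\delta$.

Next, $F$ has no zeros. If $F=0$, then $\zeta\propto e^{-2\Lambda}u$, so that $e^{2\Lambda}\zeta^*\dot\zeta\to0$ at late times. For imaginary $\kappa$ this contradicts the conservation of the non-zero Wronskian. For ${\rm Re}\,\kappa>0$ it implies $\int\d t\,e^{2\Lambda}(|\dot\zeta|^2+\kappa^2x^2|\zeta|^2)=0$, which is impossible because $\kappa^2$ is not a negative real number.

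Finally, let $\Phi[\nu;\kappa]$ denote $F/F_0$ for $\lambda(0)=0$ and $|\kappa|=1$. A translation of $t$ gives
\[
L(y+\ln\kappa)=-\lambda(y)+\ln\Phi[\nu(y+\cdot\,);\kappa]\,.
\]
We use three consequences.
\begin{enumerate}
\item For a transient background and small $\delta$, both $|b(y+\cdot)|_\delta$ and $|\dot b(y+\cdot)|_\delta$ are $O(e^{-\delta|y|})$. So $\Phi\to1$ as $y\to\pm\infty$, and $\Phi$ is bounded away from zero. Hence $L$ is bounded, $f(-\infty)=-2\lambda(-\infty)$, and $\dot f=O(e^{-\delta|y|})$.
\item Replace $\lambda$ by $\alpha\lambda$. The iterations above converge for complex $\alpha$, so $\Phi$ is entire in $\alpha$. It stays away from zero, uniformly in $y$, in a complex neighbourhood of any bounded real interval. Writing $f(y)=L(y+i\pi/2)+L(y-i\pi/2)$, we see that $\dot f$ is analytic in $\alpha$ there, with the same exponential bound.
\item For a slow-roll background, the $\varepsilon$-derivatives of $b$ and $\dot b$ grow at most polynomially in $t$. Hence $L$ is smooth in $\varepsilon$ down to $\varepsilon=0$, with Taylor coefficients analytic in $\kappa$. Placing the origin of time at $t_k$, Taylor's theorem gives the remainder in Eq.~\eqref{allorders}.
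\end{enumerate}

\section{The error term, order by order}
\label{a:order}

Fix $\kappa>0$ and set $y=t-\ln(\kappa/\sigma)$. Suppose that $b$ depends on a parameter ($\varepsilon$ or $\alpha$) and vanishes when the parameter does. Suppose also that each Taylor coefficient of $b$ is bounded by a polynomial in $|y|$, uniformly in $\sigma$. We show that each Taylor coefficient of $\mathcal E$ is $O(1/\sigma)$. This applies along the ladder, because $S_n-\ln\sigma_n$ is bounded.

Let $\chi=\kappa x/A=(1+e^{2y})^{-1/2}$ and take $\sigma\ge1$. Since $K_{\sigma-1}\le K_\sigma$, we have $R_0\le\kappa x\le\chi B$. Since $\dot A\ge-A$ and $A\ge1$, we also have
\[
e^{-2\int_t^{t'}B}\le e^{-2\int_t^{t'}A}\le-\frac{\d}{\d t'}\bigg[\frac{e^{-2\int_t^{t'}A}}{A(t')}\bigg]\quad\Rightarrow\quad g\le\frac1A\,.
\]

The function $\chi_d=\chi\,(1+y^2)^{d/2}$ satisfies $|\dot\chi_d|\le(d+1)\chi_d$. Thus $\dot\chi_d+2B\chi_d\ge B\chi_d$ for $\sigma\ge d+1$. By comparison, if $|\dot h+2Bh|\le cB\chi_d$ and $h$ grows at most polynomially at early times, then $|h|\le c\chi_d$. The Taylor coefficients of $\rho$ satisfy this growth condition, because Eq.~\eqref{V1} shows that those of $\rho+b$ vanish at early times.

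We apply this to Eq.~\eqref{rho} order by order. The source $2bR_0$ is $O(B\chi_d)$ for some $d$. The source $2b\rho+\rho^2$ involves only lower orders of $\rho$, so it is $O(\chi_d)$ by induction. Hence each coefficient of $\rho$, and of $2b\rho+\rho^2$, is $O(\chi_d)$ for some $d$. Each coefficient of $\mathcal E$ is then bounded by a constant times
\[
\int\d y\,\frac{\chi_d}A=\frac1\sigma\int\d y\,\frac{(1+y^2)^{d/2}}{2\cosh y}=O(1/\sigma)\,.
\]

\section{Equality in the sum rule}
\label{a:sum}

Replace $\lambda$ by $\alpha\lambda$, and let $\mathcal S(\alpha)$ be the right side of Eq.~\eqref{sumF}. It is a bounded quadratic form in $\dot f$. By App.~\ref{a:volterra}, it is real analytic for all real $\alpha$. It therefore suffices to show that its Taylor series at $\alpha=0$ is $\alpha^2\|b\|^2$.

Dropping the index $n$, we write Eq.~\eqref{ric} as
\begin{equation}
\ell=\frac1{\sigma-\p/2}\,b+\mathcal N\,,\qquad \mathcal N=-\frac\sigma{\sigma-\p/2}\,\big(e^\ell-1-\ell\big)\,.
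\label{N}
\end{equation}
The ladder then takes the form
\[
\dot\beta_{n+1}=U_n\dot\beta_n+e^{-\p/\sigma_n}\,\p\,\mathcal N[\dot\beta_n]\,,\qquad U_n=e^{-\p/\sigma_n}\,\frac{\sigma_n+\p/2}{\sigma_n-\p/2}\,.
\]
We use the Sobolev spaces $H^j$ with $j\ge1$, in which multiplication is continuous. On these spaces $U_n$ is unitary, and $(\sigma_n-\p/2)^{-1}$ has norm $1/\sigma_n$. Moreover, $U_n-1$ has norm $O(\sigma_n^{-3})$ as a map from $H^{j+3}$ to $H^j$.

Suppose that the coefficients of $\alpha,\dots,\alpha^{p-1}$ in $\dot\beta_n$ are bounded in every $H^j$, uniformly in $n$. By Eq.~\eqref{N}, the same coefficients of $\ell_n$ are $O(1/\sigma_n)$. The coefficient of $\alpha^p$ in $\mathcal N$ is therefore $O(\sigma_n^{-2})$, which is summable. Since $U_n$ is unitary, the coefficient of $\alpha^p$ in $\dot\beta_n$ is bounded in every $H^j$. By the estimate on $U_n-1$, it also converges in every $H^j$. This holds for all $p$ by induction.

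These limits define a formal power series $\gamma(\alpha)$. The convergence is in norm, so Eq.~\eqref{cons} gives $\|\gamma\|^2=\alpha^2\|b\|^2$ as formal series. On the other hand, Eq.~\eqref{identity} and App.~\ref{a:order} give $\dot L=-M_\infty(\p)\gamma$ at each order in $\alpha$. By Eq.~\eqref{poisson}, $\|\gamma\|^2$ is then the Taylor series of $\mathcal S$. This proves Eq.~\eqref{sumF}.

\section{Derivation of the sixth order spectrum}
\label{a:six}

Define $\Lambda_\infty(y)=\nu_0y-\ln\Gamma(\nu_0)+\beta_\infty(y-\psi(\nu_0))$. Eq.~\eqref{allorders} becomes
\begin{equation}
\ln\frac{8\pi^3\cP}{k^3}=-2\,W(\p_y)\Lambda_\infty\Big|_{y=\ln(k/2)}\,.
\label{Linf}
\end{equation}
Since $W$ is an invertible power series, $\Lambda_\infty$ does not depend on the choice of $\nu_0$. At $y=t+\psi(\nu(t))$ we may therefore choose $\nu_0=\nu(t)$. This gives
\begin{equation}
\Lambda_\infty=\Lambda+\nu\psi(\nu)-\ln\Gamma(\nu)+\Delta\,,\qquad \p_y=\cD\equiv\frac1{1+\Z_2\dot\nu}\,\p\,,\qquad\cD\Lambda_\infty=\nu+\cD\Delta\,,
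\label{Lag}
\end{equation}
where $\Delta$ is $\beta_\infty-\lambda$ with the undifferentiated $b$ set to zero. We find $\Delta$ in three steps.

\medskip

\emph{Linear terms.} At linear order, $\beta_\infty=\prod_nU_n\,\lambda$, and $\prod_nU_n=\exp(\Z_3\p^3/12+\Z_5\p^5/80+\dots)$.

\medskip

\emph{Quadratic terms.} Let $s_1$ and $s_2$ denote $\p$ acting on the two factors of $b$, and set $s=s_1+s_2=-s_3$. By Eq.~\eqref{N}, the quadratic kernel of $\ell$ is $-\frac\sigma2[(\sigma-\frac s2)(\sigma-\frac{s_1}2)(\sigma-\frac{s_2}2)]^{-1}$. We insert it at step $n$ and evolve linearly before and after. The quadratic kernel of $\beta_\infty$ is then $-\frac12\prod_nU_n(s)$ times
\[
\sum_{n\ge0}\sigma_n\prod_{l=1}^3\bigg[\frac1{\sigma_n-\frac{s_l}2}\prod_{j<n}\frac{\sigma_j+\frac{s_l}2}{\sigma_j-\frac{s_l}2}\bigg]
=\Z_2+\frac{\Z_4}4\,q-\frac{\xi_{32}}4\,s\,s_1s_2+\frac{\Z_6}{16}\,q^2+\dots
\]
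Here $q=s_1^2+s_1s_2+s_2^2$ and $\xi_{32}=\Z_2\Z_3-\xi_{23}$, and we used $\prod_l(\sigma\mp\frac{s_l}2)=\sigma^3-\frac14\sigma q\pm\frac18s\,s_1s_2$. At $b=0$ we replace
\[
q\to\dot\nu^2\,,\qquad s\,s_1s_2\to2\dot\nu\ddot\nu\,,\qquad s^3\to6\dot\nu\ddot\nu\,,\qquad q^2\to4\dot\nu\nu^{(3)}+3\ddot\nu^2\,.
\]
Through weight six the only remaining monomial is $\dot\nu^3$, so that
\begin{equation}
\Delta=\frac{\Z_3}{12}\ddot\nu-\frac{\Z_4}8\dot\nu^2+\frac{\Z_5}{80}\nu^{(4)}-\frac{\xi_{23}}4\dot\nu\ddot\nu+\frac{\Z_3^2}{288}\nu^{(5)}-\frac{\Z_6}{32}\big(4\dot\nu\nu^{(3)}+3\ddot\nu^2\big)+c(\nu)\,\dot\nu^3\,.
\end{equation}

\emph{The cubic term.} Each step changes $b^2$ by a total derivative, so the same is true of the limit, weight by weight. For compactly supported $\nu-\bar\nu$, with $\bar\nu$ constant, this gives $\int\d y\,(\cD\Lambda_\infty-\bar\nu)^2=\int\d t\,(\nu-\bar\nu)^2$. By Eq.~\eqref{Lag},
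\[
2\int\d t\;\dot\nu\,\Delta=\int\d t\;\frac{\dot\Delta^2}{1+\Z_2\dot\nu}\,.
\]
Terms with different numbers of derivatives must balance separately, and the right side has at least six. The terms with four derivatives give $\int\d t\,\dot\nu^4\,(c+\frac1{12}\,\d\xi_{23}/\d\nu)=0$ for all such $\nu$. Hence $c=-\frac1{12}\,\d\xi_{23}/\d\nu=(\Z_3^2+3\xi_{24})/12$.

\medskip

It remains to apply $W=1+\sum_{j\ge2}w_j\cD^j$. Eq.~\eqref{Wseries} gives
\begin{gather*}
w_2=-\frac{\pi^2}{24}\,,\qquad w_3=-\frac{\zr(3)}4\,,\qquad w_4=-\frac{\pi^4}{640}\,,\\
w_5=\frac{\pi^2\zr(3)}{96}-\frac{3\zr(5)}{16}\,,\qquad w_6=\frac{\zr(3)^2}{32}-\frac{79\pi^6}{967680}\,.
\end{gather*}
Using $\d\Z_p/\d\nu=-p\,\Z_{p+1}$, we have, through weight six,
\begin{gather*}
\cD\nu=\dot\nu-\Z_2\dot\nu^2+\Z_2^2\dot\nu^3\,,\qquad \cD^2\nu=\ddot\nu-3\Z_2\dot\nu\ddot\nu+2\Z_3\dot\nu^3\,,\\
\cD^3\nu=\nu^{(3)}-\Z_2\big(4\dot\nu\nu^{(3)}+3\ddot\nu^2\big)\,,\qquad\cD^4\nu=\nu^{(4)}\,,\qquad\cD^5\nu=\nu^{(5)}\,,\\
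\cD^2\Delta=\frac{\Z_3}{12}\nu^{(4)}-\frac{\Z_4}4\big(3\dot\nu\nu^{(3)}+2\ddot\nu^2\big)\,,\qquad\cD^3\Delta=\frac{\Z_3}{12}\nu^{(5)}\,.
\end{gather*}
In Eq.~\eqref{Linf}, the first three terms of $\Lambda_\infty$ give the prefactor of Eq.~\eqref{six}, since $e^{-2\Lambda}=2e^{\psi(\nu)}/kz^2$ at the time \eqref{time}. The remaining terms are
\[
-2\Delta-2\sum_{j\ge2}w_j\,\cD^{j-1}(\nu+\cD\Delta)=\Sigma_2+\dots+\Sigma_6+O(\varepsilon^7)\,.
\]

\begin{thebibliography}{99}
\bibitem{Mishra} S.~S.~Mishra, \emph{Cosmic Inflation: Background dynamics, Quantum fluctuations and Reheating}, arXiv:2403.10606.
\bibitem{SL} E.~D.~Stewart and D.~H.~Lyth, Phys.\ Lett.\ B \textbf{302} (1993) 171.
\bibitem{SG} E.~D.~Stewart and J.-O.~Gong, Phys.\ Lett.\ B \textbf{510} (2001) 1.
\bibitem{CGS} J.~Choe, J.-O.~Gong and E.~D.~Stewart, \emph{Second order general slow-roll power spectrum}, arXiv:hep-ph/0405155.
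\bibitem{AR} P.~Auclair and C.~Ringeval, \emph{Slow-roll inflation at N3LO}, arXiv:2205.12608.
\bibitem{BG} E.~Bianchi and M.~Gamonal, \emph{Primordial power spectrum at N3LO in effective theories of inflation}, arXiv:2405.03157.
\bibitem{Giare} W.~Giar\`e, \emph{Slow-roll inflation at arbitrary order}, arXiv:2610.28608.
\bibitem{Stewart} E.~D.~Stewart, \emph{The spectrum of density perturbations produced during inflation to leading order in a general slow-roll approximation}, arXiv:astro-ph/0110322.
\bibitem{HHJ} S.~Habib, K.~Heitmann and G.~Jungman, \emph{Inverse-scattering theory and the density perturbations from inflation}, arXiv:astro-ph/0409599.
\bibitem{BVS} D.~Boyanovsky, H.~J.~de Vega and N.~G.~Sanchez, \emph{CMB quadrupole suppression: II. The early fast roll stage}, arXiv:astro-ph/0607487.
\bibitem{MH} J.~Mastache and A.~Hurtado, \emph{Inverse-scattering reconstruction of inflation from scalar and tensor primordial spectra}, arXiv:2606.06900.
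\bibitem{Wands} D.~Wands, \emph{Duality invariance of cosmological perturbation spectra}, Phys.\ Rev.\ D \textbf{60} (1999) 023507.
\bibitem{BGV} R.~Brustein, M.~Gasperini and G.~Veneziano, \emph{Duality in cosmological perturbation theory}, Phys.\ Lett.\ B \textbf{431} (1998) 277.
\bibitem{VS} A.~P.~Veselov and A.~B.~Shabat, \emph{Dressing chains and the spectral theory of the Schr\"odinger operator}, Funct.\ Anal.\ Appl.\ \textbf{27} (1993) 81.
\bibitem{Simon} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}, AMS (2005), Chapter 6.
\bibitem{BE} E.~L.~Basor and T.~Ehrhardt, \emph{Asymptotics of determinants of Bessel operators}, Commun.\ Math.\ Phys.\ \textbf{234} (2003) 491.
\bibitem{GR} I.~S.~Gradshteyn and I.~M.~Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press (2007).
\bibitem{BCP} C.~T.~Byrnes, P.~S.~Cole and S.~P.~Patil, \emph{Steepest growth of the power spectrum and primordial black holes}, arXiv:1811.11158.
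\bibitem{dip} V.~Briaud et al., \emph{How deep is the dip and how tall are the wiggles in inflationary power spectra?}, arXiv:2501.14681.
\bibitem{Hoffman} M.~E.~Hoffman, \emph{An odd variant of multiple zeta values}, Commun.\ Number Theory Phys.\ \textbf{13} (2019) 529.
\bibitem{Murakami} T.~Murakami, \emph{On Hoffman's $t$-values of maximal height and generators of multiple zeta values}, Math.\ Ann.\ \textbf{382} (2022) 421.
\bibitem{Charlton} S.~Charlton, \emph{On motivic multiple $t$ values, Saha's basis conjecture, and generators of alternating MZV's}, arXiv:2112.14613.
\end{thebibliography}

\end{document}
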